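\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\def\IN{\mathbb{N}}
\def\In{\subseteq}
\def\mto{\rightrightarrows}
\def\dom{\mathrm{dom}}
\def\range{\mathrm{range}}
\def\G{\mathsf{G}}
\def\Kol{\mathsf{K}}
\def\B{\mathsf{B}}
\def\CN{\mathsf{C}_\IN}
\def\KN{\mathsf{K}_\IN}
\def\LPO{\mathsf{LPO}}
\def\limN{\mathrm{lim}_\IN}
\def\leqW{\leq_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}
\def\leqWH{\leq_{\mathrm{W}}^{\emptyset'}}
\def\leqSWH{\leq_{\mathrm{sW}}^{\emptyset'}}
\def\equivWH{\equiv_{\mathrm{W}}^{\emptyset'}}
\def\equivSWH{\equiv_{\mathrm{sW}}^{\emptyset'}}

\title{A Simple Proof of the Classification\\ of the G\"odel Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
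The G\"odel problem asks for a program that generates a given computable sequence.
Brattka proved that, relative to the halting problem, it is strongly Weihrauch equivalent
to closed choice on the natural numbers, and that it becomes computable relative to this
oracle once a bound on the least program is supplied.
We give a short and self-contained proof of the full theorem.
One explicit formula replaces two inductive constructions with random numbers,
and a single finite test replaces the analysis of families of compatible programs.
We also give short proofs that his unrelativized upper bounds are optimal.
\end{abstract}

\section{Introduction}

The sequence
\[2,2,2,\Box,5,5,5,5,\ldots\]
is computable, whichever number we write into the box at position $3$.
Suppose that we choose a number larger than anything the programs $0,1,2,3$ return on input $3$.
Then every program $i$ for the sequence satisfies $i\geq4$, and so this program,
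run on its own number, returns the limit $5$.
We will see that this is all it takes to compute limits with the help of G\"odel numbers.

Finding programs for sequences is a classical topic of learning theory.
Gold~\cite{Gol67} showed that no algorithm does so in the limit for all computable sequences,
whereas Freivalds and Wiehagen~\cite{FW79} showed that an upper bound on the least program makes it possible.
Hoyrup and Rojas~\cite{HR17} compared the information in such a bound with the information in a program.
Brattka~\cite{Bra23} brought these questions into Weihrauch complexity by means of four problems.
Here $\varphi$ is a standard G\"odel numbering of the partial computable functions
and $p\in\IN^\IN$ is computable:
\begin{enumerate}
\item $\G(p):=\{i\in\IN:\varphi_i=p\}$ \hfill (G\"odel problem)
\item $\Kol(p):=\min\G(p)$ \hfill (Kolmogorov complexity)
\item $\Kol_\geq(p):=\{b\in\IN:b\geq\Kol(p)\}$ \hfill (finding a bound)
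\item $\G_\geq(p,m):=\G(p)$, defined for $m\geq\Kol(p)$ \hfill (using a bound)
\end{enumerate}
His main result~\cite[Theorem~15 and Proposition~18]{Bra23} compares them with
closed choice $\CN$ and the boundedness problem $\B$, using the halting problem $\emptyset'$ as an oracle.

\begin{theorem}[Brattka 2023]
\label{thm:main}
$\B\equivSWH\Kol_\geq\equivWH\G\equivSWH\Kol\equivSWH\CN$,
and $\G_\geq$ is computable relative to $\emptyset'$.
\end{theorem}

He also determined the best upper bounds among the choice problems and their jumps
when no oracle is allowed~\cite[Propositions~19 and~20]{Bra23}.
More recently, Uftring~\cite{Uft26} answered a question from the same article by showing that
$\G$ is not closed under compositional product.
We know of no proofs of the classification other than Brattka's, and we simplify these in three places.
\begin{enumerate}
\item The lower bounds in Theorem~\ref{thm:main} were obtained by two inductive constructions,
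both based on a parametrized version of Kolmogorov's random numbers.
We read off all lower bounds from the substitution illustrated above (Lemma~\ref{lem:diagonal}).
\item The algorithm for $\G_\geq$ formed ``pockets'' of compatible programs, pruned them to an antichain
and identified the unique pocket that fits the input.
We just compare the programs with one prefix of the input, whose length depends only on the given bound
(Proposition~\ref{prop:bounded}).
\item The optimality of the unrelativized upper bounds was shown by two constructions that
diagonalize against programs in infinitely many stages.
In the first case we use a plain search, and in the second case a single diagonalization step
and the recursion theorem (Proposition~\ref{prop:optimal}).
\end{enumerate}

Sections~\ref{sec:weihrauch} and~\ref{sec:choice} contain the definitions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:topological}
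and the unrelativized results in Section~\ref{sec:computability}.
The proofs presuppose only the utm- and smn-theorems and, for the very last one,
Kleene's recursion theorem (see~\cite{Odi89}).

\section{Weihrauch complexity}
\label{sec:weihrauch}

All our problems have natural numbers as solutions, so a {\em problem} is for us a
partial multivalued map $f:\In\IN^\IN\mto\IN$.
Tuples, finite sets and sequences of sequences are coded as usual.
For the general theory we refer to~\cite{BGP21}.

\begin{definition}[Reducibility]
We write $f\leqW g$ if there are partial computable maps $\Phi,\Psi$ such that for every $p\in\dom(f)$
we have $\Phi(p)\in\dom(g)$ and $\Psi(p,a)\in f(p)$ for all $a\in g(\Phi(p))$.
The reduction is {\em strong}, in symbols $f\leqSW g$, if $\Psi$ receives only $a$.
A superscript $\emptyset'$ means that $\Phi$ and $\Psi$ may use the halting problem as an oracle.
\end{definition}

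These relations are transitive, and the corresponding equivalences are written with $\equiv$.
Taking identities for $\Phi$ and $\Psi$ gives $\Kol_\geq\leqSW\G\leqSW\Kol$.
The {\em jump} $f'$ of $f$, due to Brattka, Gherardi and Marcone~\cite{BGM12}, receives a sequence $(p_s)_{s\in\IN}$
that converges pointwise to some $p\in\dom(f)$ and asks for an element of $f(p)$.
We write $f^{(n)}$ for the $n$--th jump, $p|_n$ for the prefix $p(0)\ldots p(n-1)$,
and $\widehat{n}$ for the constant sequence with value $n$.

\section{Choice on the natural numbers}
\label{sec:choice}

The following problems serve as benchmarks.

\begin{definition}[Choice and related problems]
Each of the following is defined on all inputs that have a solution.
\begin{enumerate}
\item $\CN(r):=\IN\setminus\range(r)$ \hfill (closed choice)
\item $\KN(r,k):=\{0,\ldots,k\}\setminus\range(r)$ \hfill (compact choice)
\item $\B(r):=\{b\in\IN:(\forall n)\;r(n)\leq b\}$ \hfill (boundedness)
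\item $\limN(q):=\lim_{n\to\infty}q(n)$ \hfill (limit)
\item $\LPO^*$ maps a finite tuple of sequences to the tuple of bits that tells which of them are equal to $\widehat{0}$.
\end{enumerate}
\end{definition}

The choice problems form a hierarchy
$\KN\lW\CN\lW\KN'\lW\CN'\lW\ldots$, see \cite[Proposition~7.2]{BR17}.
Our proofs need only the following well-known fact~\cite{BGP21}.

\begin{lemma}[Choice and limits]
\label{lem:choice}
$\CN\equivSW\limN$.
\end{lemma}
\begin{proof}
For $r\in\dom(\CN)$ the least number outside of $\{r(0),\ldots,r(n)\}$ converges to an element of $\CN(r)$.
For convergent $q$ the set $\{\langle n,a\rangle:(\forall k\geq n)\;q(k)=a\}$ is non-empty,
we can enumerate its complement from $q$, and each of its members has second component $\lim q$.
\qed
\end{proof}

\section{The classification relative to the halting problem}
\label{sec:topological}

From~\cite{Bra23} we keep the plan of pushing all G\"odel numbers $i$ of a sequence beyond its last change,
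so that $\varphi_i(i)$ is its limit. We carry it out with the familiar diagonal function
\[d(n):=1+\max\{\varphi_i(n):i\leq n\mbox{ and }n\in\dom(\varphi_i)\},\]
where $\max\emptyset:=0$. This relative of Rad\'o's busy beaver function~\cite{Rad62}
is computable from $\emptyset'$.

\begin{lemma}[Marking the changes]
\label{lem:diagonal}
Let $q\in\IN^\IN$ be convergent and let
\[p(n):=\begin{cases}
q(n)&\mbox{if }q(n)=q(n+1),\\
d(n)&\mbox{otherwise.}
\end{cases}\]
Then $p$ is computable and $p(b)=q(b)=\lim q$ for all $b\geq\Kol(p)$.
\end{lemma}
\begin{proof}
Being eventually constant, $p$ is computable. Let $i:=\Kol(p)$.
For every $n\geq i$ we have $p(n)=\varphi_i(n)<d(n)$ and hence $p(n)=q(n)=q(n+1)$.
\qed
\end{proof}

This gives all the lower bounds. For the upper bounds we use Gold's
identification by enumeration~\cite{Gol67}, as does~\cite{Bra23}.

\begin{theorem}[The equivalences]
\label{thm:equivalences}
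$\B\equivSWH\Kol_\geq\equivWH\G\equivSWH\Kol\equivSWH\CN$.
\end{theorem}
\begin{proof}
The map $q\mapsto p$ of Lemma~\ref{lem:diagonal} is computable relative to $\emptyset'$, and it yields three reductions.
\begin{enumerate}
\item $\limN\leqSWH\G$, since $\varphi_i(i)=p(i)=\lim q$ for all $i\in\G(p)$.
\item $\limN\leqWH\Kol_\geq$, since $q(b)=\lim q$ for all $b\in\Kol_\geq(p)$.
\item $\B\leqSWH\Kol_\geq$: given a bounded $r$, take $q(n):=\min\{n,\max_{k\leq n}r(k)\}$.
Then $b\geq q(b)=\lim q=\max r$ for all $b\in\Kol_\geq(p)$.
\end{enumerate}
Conversely, from any computable $p$ we can compute
\[u(n):=\min\{i\in\IN:\varphi_i\mbox{ extends }p|_n\}\]
with the help of $\emptyset'$. We have $u(n)\leq\Kol(p)$, with equality for large $n$,
because each $\varphi_i$ with $i<\Kol(p)$ is somewhere undefined or different from $p$.
So $\lim u=\max u=\Kol(p)$, which shows $\Kol\leqSWH\limN$ and $\Kol_\geq\leqSWH\B$.
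The claim follows with $\Kol_\geq\leqSW\G\leqSW\Kol$ and Lemma~\ref{lem:choice}.
\qed
\end{proof}

For $\G_\geq$ we use {\em amalgamation}, which goes back to Wiehagen~\cite{Wie78} (see also~\cite{FW79,Bra23}).
Two partial functions {\em clash at $n$} if both are defined at $n$ and their values there differ. Let
\[S(p,m):=\{i\leq m:\varphi_i\mbox{ clashes nowhere with }p\}.\]

\begin{lemma}[Amalgamation]
\label{lem:amalgamation}
For $m\geq\Kol(p)$, a G\"odel number of $p$ can be computed uniformly from the finite set $S(p,m)$.
\end{lemma}
\begin{proof}
Take the program that, on input $n$, runs all $\varphi_i(n)$ with $i\in S(p,m)$ in parallel
and returns the first result. There is a result, since $\Kol(p)\in S(p,m)$, and every result equals $p(n)$.
\qed
\end{proof}

The point of the next proof is that $p$ is itself one of $\varphi_0,\ldots,\varphi_m$.
Hence we can find out where to look for clashes before we have seen any of $p$.

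\begin{proposition}[The G\"odel problem with a bound]
\label{prop:bounded}
$\G_\geq$ is computable relative to $\emptyset'$.
\end{proposition}
\begin{proof}
Let $m\geq\Kol(p)$. For all $i,j\leq m$ we ask $\emptyset'$ whether $\varphi_i$ and $\varphi_j$ clash somewhere,
and if so, we search for a place where they do. Let $N$ exceed all the places found.
Since $p=\varphi_j$ for some $j\leq m$, a function $\varphi_i$ with $i\leq m$ clashes with $p$
if and only if it clashes with $p|_N$. The latter is decided by $\emptyset'$.
So we can compute $S(p,m)$ and apply Lemma~\ref{lem:amalgamation}.
\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.
Maps that are computable relative to an oracle are continuous, so the
topological classification~\cite[Theorem~14]{Bra23} is included.
Moreover, none of the strong reductions above uses the oracle in $\Psi$.
Hence we also recover~\cite[Corollary~17]{Bra23}, by the usual approximation argument.

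\begin{corollary}[Jumps]
\label{cor:jumps}
If $n\geq1$, then $\B^{(n)}\equivSW\Kol_\geq^{(n)}$ and $\G^{(n)}\equivSW\Kol^{(n)}\equivSW\CN^{(n)}$.
\end{corollary}
\begin{proof}
Let $\Phi,\Psi$ witness $f\leqSWH g$ with $\Psi$ computable, and let $p_s\to p\in\dom(f)$.
We run $\Phi$ on $p_s$ for $s$ steps, using as oracle the part of $\emptyset'$ enumerated by stage $s$,
and pad the output with zeros. The results converge to $\Phi(p)$, since each digit of $\Phi(p)$
is computed from finite parts of $p$ and $\emptyset'$. Thus $f'\leqSW g'$, and we can iterate.
\qed
\end{proof}

\section{The classification without oracles}
\label{sec:computability}

The upper bounds of~\cite[Proposition~19]{Bra23} are immediate from what we have.

\begin{proposition}[Upper bounds]
\label{prop:upper}
$\Kol_\geq\leqSW\G\leqSW\Kol\leqSW\CN'$ and $\G_\geq\leqSW\LPO^*\leqSW\CN$.
\end{proposition}
\begin{proof}
We have $\Kol\leqSW\Kol'\equivSW\CN'$ by Corollary~\ref{cor:jumps}.
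Whether $\varphi_i$ clashes with $p$ is semi-decidable from $i$ and $p$, so $\LPO^*$
yields $S(p,m)$ and Lemma~\ref{lem:amalgamation} applies.
Finally, the answer of $\LPO^*$ is the limit of the answers suggested by longer and longer prefixes of its inputs,
so $\LPO^*\leqSW\limN\equivSW\CN$.
\qed
\end{proof}

By~\cite[Proposition~20]{Bra23}, neither bound can be lowered within the hierarchy of choice problems.
Our proof of the first half is an effective Baire category argument, of the kind used for Gold's theorem~\cite{Gol67}.
The second half adapts the standard use of the recursion theorem in proofs of continuity theorems
of Kreisel-Lacombe-Shoenfield type (cf.~\cite{KLS59,HR17}).
In both halves we identify $\Phi$ and $\Psi$ with machines that compute them.

\begin{proposition}[Optimality]
\label{prop:optimal}
We have
\begin{enumerate}
\item $\Kol_\geq\nleqW\KN'$,
\item $\G_\geq\nleqW\KN$.
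\end{enumerate}
\end{proposition}
\begin{proof}
(1) Suppose that $\Phi,\Psi$ witness a reduction.
For computable $p$ the output $\Phi(p)$ is a convergent sequence $(r_s,k_s)_{s\in\IN}$, so the $k_s$ are bounded.
Therefore
\[E(p):=\{\Psi(p,a):a\leq k_s\mbox{ for some $s$, and $\Psi(p,a)$ halts}\}\]
is finite. This set contains an upper bound on $\Kol(p)$, and a single machine enumerates it while reading $p$.

Every word has infinitely many computable extensions in $\IN^\IN$, and hence one of complexity greater than any given $n$.
So every word has a proper finite extension on which the machine, without reading further, enumerates a number greater than $n$.
Searching for such extensions for $n=0,1,2,\ldots$ in turn, we obtain longer and longer prefixes of
a computable $p$ with infinite $E(p)$. This is a contradiction.

(2) Suppose that $\Phi,\Psi$ witness a reduction, and let $c:=\Kol(\widehat{0})$.
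For $m\geq c$ write $\Phi(\widehat{0},m)=(r,k)$.
Each $a\leq k$ either occurs in $r$ or is turned by $\Psi$ into a G\"odel number of $\widehat{0}$.
So for all large $n$ the following happens while only the prefix $0^n$ of $\widehat{0}$ is read:
$\Phi$ outputs $k$, and for each $a\leq k$,
\[\mbox{$\Phi$ lists $a$ in $r$,\quad or\quad $\Psi((\widehat{0},m),a)$ outputs some $j$ with $\varphi_j(n)=0$.}\]
This condition is semi-decidable, so we can compute such an $n=n(m)$ from $m$.
By the recursion theorem there is an $e$ with $\varphi_e=0^{n(e+c)}\widehat{1}$.
Put $m:=e+c$ and $n:=n(m)$. Then $(\varphi_e,m)\in\dom(\G_\geq)$, and the computations above are
unchanged if $\varphi_e$ replaces $\widehat{0}$.
Any $a\in\KN(\Phi(\varphi_e,m))$ is at most $k$ and is never listed,
so $\Psi((\varphi_e,m),a)$ is some $j$ with $\varphi_j(n)=0\neq\varphi_e(n)$.
This is a contradiction.
\qed
\end{proof}

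In particular, both assertions of Theorem~\ref{thm:main} fail without the oracle.
Thus $\emptyset'$ is the first of $\emptyset,\emptyset',\emptyset'',\ldots$ for which they hold.

\section{Conclusions}
\label{sec:conclusions}

In our proof of Theorem~\ref{thm:main} the halting problem answers three kinds of questions
about finitely many programs: what their largest output on a given input is,
which of them extend a given word, and where they clash.
The first kind gives the lower bounds, the second the upper bounds, and the third the algorithm for $\G_\geq$.
Neither randomness nor a construction in stages is required for this theorem.
We have not revisited the further results of~\cite{Bra23} on closure properties and on the
separations among the four problems.

\begin{thebibliography}{99}

\bibitem{Bra23}
Brattka, V.: On the complexity of computing G\"odel numbers. arXiv:2302.04213 (2023)

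\bibitem{BGM12}
Brattka, V., Gherardi, G., Marcone, A.: The Bolzano-Weierstrass theorem is the jump of weak K\H{o}nig's lemma.
Annals of Pure and Applied Logic 163(6), 623--655 (2012)

\bibitem{BGP21}
Brattka, V., Gherardi, G., Pauly, A.: Weihrauch complexity in computable analysis.
In: Handbook of Computability and Complexity in Analysis, pp. 367--417. Springer, Cham (2021)

\bibitem{BR17}
Brattka, V., Rakotoniaina, T.: On the uniform computational content of Ramsey's theorem.
Journal of Symbolic Logic 82(4), 1278--1316 (2017)

\bibitem{FW79}
Freivalds, R., Wiehagen, R.: Inductive inference with additional information.
Elektronische Informationsverarbeitung und Kybernetik 15, 179--185 (1979)

\bibitem{Gol67}
Gold, E.M.: Language identification in the limit. Information and Control 10(5), 447--474 (1967)

\bibitem{HR17}
Hoyrup, M., Rojas, C.: On the information carried by programs about the objects they compute.
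Theory of Computing Systems 61(4), 1214--1236 (2017). arXiv:1409.6977

\bibitem{KLS59}
Kreisel, G., Lacombe, D., Shoenfield, J.R.: Partial recursive functionals and effective operations.
In: Constructivity in Mathematics, pp. 290--297. North-Holland, Amsterdam (1959)

\bibitem{Odi89}
Odifreddi, P.: Classical Recursion Theory. North-Holland, Amsterdam (1989)

\bibitem{Rad62}
Rad\'o, T.: On non-computable functions. Bell System Technical Journal 41(3), 877--884 (1962)

\bibitem{Uft26}
Uftring, P.: The more G\"odels, the better.
In: Timeless Machines: Computability Across Eras. Springer (2026). arXiv:2612.01635

\bibitem{Wie78}
Wiehagen, R.: Zur Theorie der algorithmischen Erkennung.
Dissertation~B, Humboldt-Universit\"at zu Berlin (1978)

\end{thebibliography}

\end{document}
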